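\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hbx}{\hat{\mathbf x}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\be}{\mathbf e}
\newcommand\norm[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spec}{spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exactness of the Extended Koopmans Theorem]
{Exactness of the Extended Koopmans Theorem for Higher Ionization Energies of Coulombic Systems}
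\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended Koopmans theorem computes ionization energies from the reduced density matrices of a single bound state. We prove that it is exact for every principal ionization energy below the double ionization threshold, for all but countably many values of the coupling constant, provided level crossings are simple. The proof continues the one-particle density matrix analytically in momentum space past all bound states of the ion, and identifies its singularities with eigenfunctions of the ion.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $N\ge2$ non-relativistic electrons move in the field of nuclei with charges $Z_1,\dots,Z_M>0$, clamped at points $R_1,\dots,R_M\in\R^3$. We shall need the molecule together with its ions, so for $1\le n\le N$ we set
\begin{equation}\label{eq:H}
H_n=H_n(\lambda)=\sum_{j=1}^n\big(-\Delta_{x_j}+V(x_j)\big)+\sum_{j<k}\frac{\lambda}{|x_j-x_k|},\qquad V(x)=-\sum_{l=1}^M\frac{Z_l}{|x-R_l|}.
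\end{equation}
This operator acts in $\mathfrak H_n=\bigwedge^nL^2(\R^3;\C^2)$ with domain $H^2\cap\mathfrak H_n$. We put $\mathfrak H_0=\C$ and $H_0=0$. The physical value of the coupling constant $\lambda\ge0$ is $1$. By dilation, any other positive value describes the physical molecule with charges $Z_l/\lambda$ at the points $\lambda R_l$. We assume that
\begin{equation*}
Q:=Z-\lambda(N-1)>0,\qquad Z=Z_1+\dots+Z_M,
\end{equation*}
which covers neutral systems and positive ions. Let $E_n=\inf\spec H_n$. The essential spectrum of $H_n$ is $[E_{n-1},\infty)$ by the HVZ theorem, and $E_n<E_{n-1}$ by Zhislin's theorem, see \cite{RS4}. We fix a normalised solution of
\begin{equation}\label{eq:se}
H_N\Psi=E\Psi,\qquad E<E_{N-1}.
\end{equation}

Freezing the position $x$ and the spin $\varsigma$ of one electron gives a state of the ion, $\psi_\varsigma(x)=\sqrt N\,\Psi(x,\varsigma;\,\cdot\,)\in\mathfrak H_{N-1}$. The \textit{one-particle density matrix} and the \textit{density} are
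\begin{equation*}
\gamma(x,\varsigma;y,\varsigma')=\langle\psi_{\varsigma'}(y),\psi_\varsigma(x)\rangle,\qquad \rho(x)=\sum_\varsigma\norm{\psi_\varsigma(x)}^2.
\end{equation*}
Removing an electron from the orbital $f\in L^2(\R^3;\C^2)$ leaves the state
\begin{equation*}
\Psi_f=\sum_\varsigma\int_{\R^3}\overline{f(x,\varsigma)}\,\psi_\varsigma(x)\,dx,\qquad\text{with}\quad\norm{\Psi_f}^2=\langle f,\gamma f\rangle.
\end{equation*}

Much is now known about the singularities of $\gamma$ in position space. P. Hearnshaw and A.V. Sobolev proved that $\gamma$ is real analytic off the diagonal and the nuclei \cite{HS1}, and that four derivatives stay bounded at the diagonal \cite{HS2}. Hearnshaw \cite{H} extended this to five. The electron-electron cusp behind these results also fixes the decay of the eigenvalues of $\gamma$, see \cite{Sob}, \cite{FS}, and hence the singular values of the map $f\mapsto\Psi_f$. The present paper is about the \emph{range} of that map, which we study through the singularities of $\gamma$ at complex momenta.

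The interest of the range comes from a method that is widely used in quantum chemistry. Put
\begin{equation*}
A=H_{N-1}-E,\qquad I_1=E_{N-1}-E,\qquad\Sigma=E_{N-2}-E.
\end{equation*}
The eigenvalues $I\in[I_1,\Sigma)$ of $A$ are the \textit{ionization energies}, and $\Sigma$ is the double ionization threshold. If $\Phi$ is a corresponding eigenfunction, then $\langle\Phi,\psi_\varsigma(x)\rangle$ is its \textit{Dyson orbital}. Equation \eqref{eq:se} reads
\begin{equation}\label{eq:psi}
\big(-\Delta_x+A+W(x)\big)\psi_\varsigma(x)=0,\qquad W(x)=V(x)+\sum_{j=2}^N\frac{\lambda}{|x-x_j|}.
\end{equation}
It shows that $\langle\Psi_f,A\Psi_f\rangle$ depends only on the one- and two-particle density matrices of $\Psi$. The \textit{extended Koopmans theorem} of \cite{DSG} and \cite{MPL} is the prescription to compute ionization energies as the numbers
\begin{equation}\label{eq:ekt}
\mathcal I_j=\inf_{\dim\mathcal V=j}\ \max_{0\ne f\in\mathcal V}\frac{\langle\Psi_f,A\Psi_f\rangle}{\langle f,\gamma f\rangle},\qquad j=1,2,\dots,
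\end{equation}
where $\mathcal V$ runs over subspaces on which $\gamma$ is positive definite.

Let $\cM$ be the closure of $\{\Psi_f\}$ in $H^1$. We call an ionization energy $I$ \textit{exact} if $\cM$ contains an eigenfunction of $A$ with eigenvalue $I$. In that case $I=\mathcal I_j$ for some $j$. Indeed, the $\mathcal I_j$ are the min-max values of the form of $A$ restricted to $\cM$, the operator of this form has discrete spectrum below $\Sigma$, and $I$ is one of its eigenvalues. A non-zero Dyson orbital is clearly necessary for exactness.

Which ionization energies are exact has been debated since the method was proposed. The trial states in \eqref{eq:ekt} are labelled by functions of three variables, whereas the states of the ion depend on $3N-3$. J. Katriel and E.R. Davidson \cite{KD} argued that $I_1$ is nevertheless exact, because $\psi_\varsigma(x)$ should become proportional to the ground state of the ion as $|x|\to\infty$. Theorems of this type for positive ground states are in \cite{LS}, \cite{CHH}. For the later discussion see \cite{PS}, \cite{Mor}, \cite{Ern}, \cite{Van}, \cite{DOS}. This argument sees only the slowest exponential in each symmetry class. K. Pernal and J. Cioslowski \cite{PC} found numerical evidence that higher ionization energies can be exact as well, but we know of no proof of this for any interacting system with $N\ge3$.

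Our main result concerns the \textit{principal} ionization energies, those which are visible already for independent electrons. The basic example is that of the original Koopmans theorem, where at $\lambda=0$ the state $\Psi$ is a Slater determinant and $\Phi$ arises by deleting one of its orbitals. Recall that discrete eigenvalues and their eigenfunctions form real analytic branches in $\lambda$, see \cite[Chapter VII]{Kato}. We call a crossing \textit{simple} if just two distinct eigenvalue branches meet there, of any multiplicities, and their slopes differ.

\begin{thm}\label{thm:main}
Let $0<\lambda_1<Z/(N-1)$. Let $\Psi(\lambda)$ and $\Phi(\lambda)$, $0\le\lambda\le\lambda_1$, be real analytic families of normalised eigenfunctions of $H_N(\lambda)$ and $H_{N-1}(\lambda)$, with discrete eigenvalues $E(\lambda)$ and $E(\lambda)+I(\lambda)$. Suppose that the Dyson orbital of $\Phi(0)$ is not zero.

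Then $I(\lambda)$ is exact for all sufficiently small $\lambda\ge0$. If all crossings of $E(\lambda)+I(\lambda)$ with other eigenvalues of $H_{N-1}(\lambda)$ in $(0,\lambda_1]$ are simple, then $I(\lambda)$ is exact for all $\lambda\in[0,\lambda_1]$ outside a countable set. This set is finite if there are no such crossings.
\end{thm}

The second result is for fixed $\lambda$. It includes ionization energies that are not principal, such as those of shake-up and Rydberg states.

\begin{thm}\label{thm:all}
\begin{enumerate}[label=(\roman*)]
\item If $\int e^{2s|x|}\rho(x)\,dx=\infty$ for every $s>\sqrt{I_1}$, then $I_1$ is exact.
\item Let $I$ be any ionization energy with a non-zero Dyson orbital, and suppose that the eigenspaces of $E$ and $E+I$ are single spin multiplets. Then there are self-adjoint rank two operators $B$ on $L^2(\R^3)$, with kernel in $C_c^\infty$ and of arbitrarily small norm, with the following property. If $V$ is replaced by $V+\sigma B$, then the perturbation of $I$ is exact for the perturbation of $\Psi$, for all but finitely many $\sigma\in[-1,1]$.
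\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item For lithium-like ions the ground state starts at $\lambda=0$ from the configuration $1s^22s$, see \cite{FG}. Taking $Z=1$ we have $I_1=1/16$ and $\Sigma=5/16$ there, and the state $1s2s\,{}^1S$ of the ion has $I=1/4$. This state has the same symmetry as the ground state of the ion. By Theorem \ref{thm:main} both are reproduced exactly for every sufficiently large nuclear charge.
\item The hypothesis in Theorem \ref{thm:all}(i) says that the standard exponential bound on $\rho$ has the sharp rate. This part is a rigorous form of the argument in \cite{KD}.
\item We do not show that the exceptional set in Theorem \ref{thm:main} is empty, so a given value such as $\lambda=1$ could belong to it. The perturbation in Theorem \ref{thm:all}(ii) is non-local, like a pseudopotential, and we do not prove the same statement for local potentials. Energies above $\Sigma$ are not treated.
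\end{enumerate}
\end{rem}

We now outline the proof. Formally, $\psi_\varsigma(x)$ is a sum over $I$ of terms $e^{-\sqrt I|x|}$, each multiplied by a series in $1/|x|$ whose first coefficient is an eigenfunction of the ion. The series are not expected to converge, so the first term cannot simply be subtracted to uncover the second. A Laplace transform in $x$ turns the terms into separate branch points, and analytic continuation cannot leave the closed subspace $\cM$. To carry out the continuation we write the Coulomb potential as a superposition of harmonic exponentials. The Schr\"odinger equation then becomes a Volterra equation along the light cones of a three-dimensional Minkowski space. This equation is analysed in Section \ref{sec:cont}. Its dependence on parameters is studied in Section \ref{sec:pert}, and Theorems \ref{thm:main} and \ref{thm:all} are proved in Section \ref{sec:main}.

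For systems of ordinary differential equations, the passage from an irregular singular point to regular ones by a Laplace transform is classical, see \cite{BJL}. Our local analysis is modelled on that case and on Fuchsian Cauchy problems \cite{BG}. That ionization energies locate singularities at complex momenta has long been expected in chemical physics, see \cite{Las}.

\medskip
\noindent\textbf{Notation.}
We fix the spin $\varsigma$ and write $\psi=\psi_\varsigma$ and $\hbx=(x_2,\dots,x_N)$. The largest and second largest of the numbers $|x|,|x_2|,\dots,|x_N|$ are denoted by $r_1$ and $r_2$.

Fix $L\ge\max_l|R_l|$. Let $\ell(\hbx)$ be the convolution of the convex function $\max\{L,|x_2|,\dots,|x_N|\}$ with a radial mollifier supported in the unit ball. Then $\ell$ is smooth and permutation invariant, $|\nabla\ell|\le1$, its second derivatives are bounded, and it exceeds the maximum by an amount between $0$ and $1$. For $b\ge0$ put
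\begin{equation*}
\cH_b=e^{-b\ell}\,\mathfrak H_{N-1},\qquad\norm{\Phi}_b=\|e^{b\ell}\Phi\|.
\end{equation*}
Unless stated otherwise, holomorphy is meant in $\cH_0$. A holomorphic function which is locally bounded in $\cH_b$ is holomorphic in $\cH_b$. Powers are principal values, and $\omega=1-i$. The letter $C$ denotes positive constants which may change from line to line.

\medskip
\noindent\textbf{Continuation of the Laplace transform.}
Both theorems rest on the following result, which needs no hypothesis beyond \eqref{eq:se} and $Q>0$. For a unit vector $\be\in\R^3$ define
\begin{equation*}
F_\be(s)=\int_{\R^3}e^{s\,\be\cdot x}\,\psi(x)\,dx,\qquad0<\re s<\sqrt{I_1}.
\end{equation*}
Here we also allow $N=1$, with $\Sigma=\infty$, $r_2=0$ and $\ell=L$.

\begin{thm}\label{thm:cont}
\begin{enumerate}[label=(\roman*)]
\item The function $F_\be$ extends to a holomorphic function with values in $\cM$ on the slit strip $\{0<\re s<\sqrt\Sigma\}\setminus[\sqrt{I_1},\sqrt\Sigma)$.
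\item Let $I$ be any ionization energy, $\beta=Q/(2\sqrt I)$ and $w_t=I-\omega t$. Then the \emph{amplitude}
\begin{equation}\label{eq:amp}
a_I(\be)=\lim_{t\downarrow0}\,(I-w_t)^{1+\beta}F_\be(\sqrt{w_t})
\end{equation}
exists in $H^1$, lies in $\cM$ and satisfies $Aa_I(\be)=Ia_I(\be)$. In particular, $I$ is exact if $a_I(\be)\ne0$ for some $\be$.
\item The amplitude $a_{I_1}(\be)$ vanishes for all $\be$ if and only if $e^{s|x|}\psi\in L^2$ for some $s>\sqrt{I_1}$.
\end{enumerate}
\end{thm}

\begin{rem}
The Laplace transform of $\gamma$ in its first variable is $\langle\psi_{\varsigma'}(y),F_\be(s)\rangle$, so it has the same continuation. Its singular coefficient at $s=\sqrt I$ is $\langle\psi_{\varsigma'}(y),a_I(\be)\rangle$. Since $a_I(\be)\in\cM$, this vanishes identically only if $a_I(\be)=0$. Thus every ionization energy with a non-zero amplitude can be read off from $\gamma$ alone.
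\end{rem}

We shall use two exponential bounds of standard type. They are proved in Appendix \ref{app}.

\begin{lem}\label{lem:agmon}
Let $s_1,\epsilon>0$ and $s_1+2\epsilon<\sqrt{I_1}<s_2<\sqrt\Sigma-2\epsilon$. Then
\[
e^{(s_1+2\epsilon)r_1+(s_2-s_1)r_2}\,\Psi\in H^1.
\]
\end{lem}

\begin{lem}\label{lem:res}
Let $b\ge0$, $\re w+b^2<\Sigma$ and $w\notin\spec A$. Then $(A-w)^{-1}$ is bounded on $\cH_b$, locally uniformly in $(b,w)$. If $\re w+b^2<0$, its norm is at most $|\re w+b^2|^{-1}$. If $I$ is an eigenvalue with eigenprojection $P$ and $I+b^2<\Sigma$, then $P$ and $(A-w)^{-1}-(I-w)^{-1}P$ are bounded on $\cH_b$, uniformly for $w$ near $I$ and locally uniformly in $b$.
\end{lem}

\section{Proof of Theorem \ref{thm:cont}}\label{sec:cont}

Fix $s_1,s_2,\epsilon$ as in Lemma \ref{lem:agmon}. Write $x=(z,x')\in\R\times\R^2$ with $z=\be\cdot x$. For $p=(\zeta,q)\in\C\times\C^2$ put
\[
k(p)=(\zeta,iq),\qquad p\circ\tilde p=k(p)\cdot k(\tilde p)=\zeta\tilde\zeta-q\cdot\tilde q,\qquad p^2=p\circ p,
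\]
where all products are bilinear. We always write $\zeta=\xi_0+i\eta_0$, $q=\xi'+i\eta'$ and $\eta=(\eta_0,\eta')$. For $\nu$ on the unit circle let $n=(1,\nu)$, and let $d\nu$ be the normalised measure on the circle. Since $n^2=0$,
\begin{equation}\label{eq:null}
(p-\tau n)^2=p^2-2\tau\,p\circ n,\qquad\tau\in\C.
\end{equation}

\subsection{A cutoff and an integral equation}
Let $0\le\theta\le1$ be a smooth function of $z-\ell(\hbx)$ which is $0$ for $z-\ell\le1$ and $1$ for $z-\ell\ge2$. Put $u=\theta\psi$ and $g=[-\Delta,\theta]\psi$, where $\Delta$ acts in all variables. By \eqref{eq:psi},
\begin{equation}\label{eq:u}
(-\Delta_x+A+W)u=g.
\end{equation}
With $\Lambda_s=2\epsilon|x|+sz+(s_2-s)\ell$ we have
\begin{align}
\|e^{\Lambda_s}u\|_{L^2}&\le Ce^s,&&s\le s_1,\label{eq:ub}\\
\|e^{\Lambda_s}g\|_{L^2}&\le C,&&s_1/2\le s\le s_2,\label{eq:gb}\\
\|e^{2\epsilon|x|+sz}(\psi-u)\|_{H^1}&\le C,&&0\le s\le s_2.\label{eq:rest}
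\end{align}
These follow from Lemma \ref{lem:agmon}. On the support of $\theta$ we have $r_1=|x|\ge z$, $r_2\ge\ell-C$, and $\Lambda_s\le\Lambda_{s_1}-(s_1-s)$ for $s\le s_1$. This gives \eqref{eq:ub}. On the support of $g$ we have in addition $|z-\ell|\le2$, which gives \eqref{eq:gb}. On the support of $1-\theta$ we have $z\le r_2+C$, which gives \eqref{eq:rest}.

Define
\[
U(p)=\int e^{k(p)\cdot x}u(x)\,dx,\qquad\hat g(p)=\int e^{k(p)\cdot x}g(x)\,dx .
\]
For $|\eta'|<\epsilon$ we have $|e^{k(p)\cdot x}|\le e^{\xi_0z+\epsilon|x|}$. Hence, for such $p$,
\begin{equation}\label{eq:Ub}
\norm{U(p)}_{s_2-\xi_0}\le Ce^{\xi_0}\quad(\xi_0\le s_1),\qquad\norm{\hat g(p)}_{s_2-\xi_0}\le C\quad(s_1/2\le\xi_0\le s_2),
\end{equation}
and both functions are holomorphic in the interior of these sets. By \eqref{eq:rest}, the transform of $\psi-u$ is holomorphic and bounded in $H^1$ for $0<\xi_0<s_2$, $|\eta'|<\epsilon$. It is therefore enough to study $U$.

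Introduce the multiplication operators
\[
m(\tau n)=\lambda\sum_{j=2}^Ne^{\tau k(n)\cdot x_j}-\sum_{l=1}^MZ_le^{\tau k(n)\cdot R_l}.
\]
The vector $\re(\tau k(n))$ has length $|\tau|$, so
\begin{equation}\label{eq:m}
m(0)=-Q,\qquad\norm{m(\tau n)\Phi}_b\le C\norm{\Phi}_{b+|\tau|}.
\end{equation}

\begin{lem}\label{lem:volt}
For $s_1/2<\xi_0<s_1$ and $|\eta'|<\epsilon$, the vector $U(p)$ lies in the domain of $A$ and
\begin{equation}\label{eq:volt}
(A-p^2)U(p)+\int\!\!\int_0^\infty m(\tau n)\,U(p-\tau n)\,d\tau\,d\nu=\hat g(p).
\end{equation}
\end{lem}
\begin{proof}
For $z>0$, Lipschitz's integral \cite[\S13.2]{Wat} states that
\[
\frac1{|x|}=\int_0^\infty e^{-\tau z}J_0(\tau|x'|)\,d\tau=\int\!\!\int_0^\infty e^{-\tau k(n)\cdot x}\,d\tau\,d\nu .
\]
On the support of $u$, all the vectors $x-x_j$ and $x-R_l$ have $z$-component at least $1$. There we obtain $W(x)=\int\!\int_0^\infty e^{-\tau k(n)\cdot x}m(\tau n)\,d\tau\,d\nu$. Now take the inner product of \eqref{eq:u} with a vector in the domain of $A$, and take the Laplace transform in $x$. Fubini's theorem applies by \eqref{eq:ub} and \eqref{eq:m}. The claim follows because $A$ is self-adjoint.
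\end{proof}

\subsection{Continuation past the ionization energies}
Let $c=(1-I_1/(4s_2^2))^{1/2}<1$ and
\[
\cT=\{|\eta'|<\epsilon\}\cap\big(\{\xi_0<s_1\}\cup\{\xi_0<s_2,\ |\eta_0|>c|\eta'|\}\big).
\]
The cone $\eta_0>c|\eta'|$ is slightly wider than the forward light cone. This will be used in the next subsection.

\begin{prop}\label{prop:tube}
The function $U$ extends holomorphically to $\cT$, and \eqref{eq:volt} holds there for $\xi_0>s_1/2$. For each $s_2'<s_2$ the norm $\norm{U(p)}_{s_2'-\xi_0}$ is bounded for $\xi_0\le s_2'$, $\xi'\in\R^2$ and $\eta$ in any compact subset of $\{|\eta'|<\epsilon,\ |\eta_0|>c|\eta'|\}$.
\end{prop}
\begin{proof}
We treat $\eta_0>0$, the other sign being the same. Fix $\eta^*$ in the open set $\{|\eta'|<\epsilon,\ \eta_0>c|\eta'|\}$. Take $d>0$ so small that this set contains all $\eta$ with $|\eta_0-\eta_0^*|+|\eta'-\eta^{*\prime}|\le d$. Define
\begin{gather*}
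\cD=\{s_1/2<\xi_0<s_2-d,\ \ |\eta_0-\eta_0^*|+|\eta'-\eta^{*\prime}|<d\},\\
\zeta^*=s_1/2+i\eta_0^*,\qquad b(p)=s_2-\xi_0-|\eta_0-\eta_0^*|.
\end{gather*}

We first check that $(A-p^2)^{-1}$ is bounded on $\cH_{b(p)}$, uniformly in $p\in\cD$. We have
\[
\re p^2=\xi_0^2-|\xi'|^2-\eta_0^2+|\eta'|^2,\qquad\im p^2=2(\xi_0\eta_0-\xi'\cdot\eta').
\]
Thus $\re p^2+b(p)^2\le\xi_0^2+\epsilon^2+(s_2-\xi_0)^2\le s_2^2+\epsilon^2<\Sigma$. If $\re p^2\ge I_1/2$, then $\xi_0^2-|\xi'|^2\ge I_1/4$, because $\epsilon^2<I_1/4$. In this case $|\xi'|\le c\xi_0$ and $\im p^2\ge\sqrt{I_1}\,(\eta_0-c|\eta'|)$. So $p^2$ stays away from $\spec A$, and $\re p^2\to-\infty$ as $|\xi'|\to\infty$. Lemma \ref{lem:res} gives the bound.

If $p\in\cD$ and $\tau=\vartheta(\zeta-\zeta^*)$ with $0\le\vartheta<1$, then
\[
p-\tau n\in\cD,\qquad b(p-\tau n)=b(p)+\re\tau+|\im\tau|\ge b(p)+|\tau|.
\]
Here we used that $|\eta_0-\eta_0^*|$ decreases by $|\im\tau|$, while $|\eta'-\eta^{*\prime}|$ increases by at most that amount. For $p\in\cD$ with $\xi_0<s_1$, deform the path in \eqref{eq:volt} to the segment $[0,\zeta-\zeta^*]$ followed by a horizontal half-line. This gives
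\begin{equation}\label{eq:fix}
U(p)=(A-p^2)^{-1}\Big(\hat g(p)-T(p)-\int\!\!\int_0^{\zeta-\zeta^*}m(\tau n)U(p-\tau n)\,d\tau\,d\nu\Big),
\end{equation}
where $T$ is the integral over the half-line. It involves $U$ only at points with $\xi_0\le s_1/2$. By \eqref{eq:Ub} and \eqref{eq:m}, $T$ is holomorphic on all of $\cD$ and $\norm{T(p)}_{b(p)}\le C$.

Regard \eqref{eq:fix} as an equation for holomorphic functions on $\cD$, with the norm $\sup\norm{U(p)}_{b(p)}$. The $j$-th power of its integral operator has norm at most $C^j/j!$, so there is a unique solution. The same is true on $\cD\cap\{\xi_0<s\}$ for each $s$. Hence the solution extends $U$, and
\begin{equation}\label{eq:causal}
\sup_{\cD\cap\{\xi_0<s\}}\norm{U(p)}_{b(p)}\le C+C\sup_{\cD\cap\{\xi_0<s\}}\norm{\hat g(p)}_{b(p)}.
\end{equation}
Deforming the path back gives \eqref{eq:volt} on $\cD$. A non-empty intersection of two domains $\cD$ is convex and meets $\{\xi_0<s_1\}$, so the extensions agree. As $d$ can be arbitrarily small, the proof is complete.
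\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}(i)]
By \eqref{eq:volt} the function $AU$ is holomorphic, so $U$ is holomorphic in $H^1$. Taking $p=(s,0)$ and letting $s_1\uparrow\sqrt{I_1}$, $s_2\uparrow\sqrt\Sigma$, we obtain the continuation of $F_\be$. For $\re s<\sqrt{I_1}$ the integral defining $F_\be(s)$ converges in $H^1$, and its truncations to balls have the form $\Psi_f$. Thus every continuous functional on $H^1$ which vanishes on $\cM$ annihilates $F_\be(s)$ for these $s$, and then for all $s$ in the slit strip.
\end{proof}

\subsection{Behaviour at an ionization energy}\label{ss:local}
Fix an ionization energy $I$ with eigenprojection $P$. Put $\kappa=\sqrt I$ and take $s_2>\kappa$. Near the point $p=(\kappa,0)$ we use the coordinates $(w,q)$, where $w=p^2$. If $p$ has coordinates $(w_t,q)$ and $t'\ge t$, then by \eqref{eq:null} the point $p-\tau n$ has coordinates $(w_{t'},q-\tau\nu)$ when
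\begin{equation}\label{eq:tau}
\tau=\frac{\omega(t'-t)}{2\,p\circ n}.
\end{equation}

Since $c<1$, we can choose $\vartheta,c_1>0$ with $1+\vartheta<2\kappa c_1$ and $2\kappa c(c_1+\vartheta)<1$. Put $|q|_\vartheta=|\im q|+\vartheta|\re q|$. Let $t_0>0$ be small and $\mu=\vartheta t_0$. For $0\le t\le t'\le t_0$ and $|q|_\vartheta\le\mu+c_1t$ we have
\[
p\circ n=\kappa+O(t_0),\qquad\zeta=\kappa-\frac{\omega t}{2\kappa}+O(t^2+|q|^2).
\]
Consequently, if $t_0$ is small enough,
\begin{enumerate}[label=(\alph*)]
\item $|\tau\nu|_\vartheta\le c_1(t'-t)$ and $|\tau|\le2c_1(t'-t)$;
\item the point $(w_t,q)$ lies in $\cT\cap\{\eta_0>c|\eta'|\}$ if $t=t_0$, and also if $t>0$ and $|q|_\vartheta\le c_1t$.
\end{enumerate}

Let $X(\varrho)$ be the space of bounded holomorphic functions from $\{|q|_\vartheta<\varrho\}$ to $\cH_{2\varrho}$, with the supremum norm. With $\tau$ as in \eqref{eq:tau}, define
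\[
\big(K(t,t')\varphi\big)(q)=-\int\frac{m(\tau n)}{2\,p\circ n}\,\varphi(q-\tau\nu)\,d\nu .
\]
Since $\int(\zeta-q\cdot\nu)^{-1}d\nu=(\zeta^2-q^2)^{-1/2}$, the operator $K(t,t)$ is multiplication by the number $Q/(2\sqrt{w_t})=\beta+O(t)$. For $\varrho\le\mu+c_1t$ and $d>0$ we get
\begin{align}
\norm{K(t,t')\varphi}_{X(\varrho)}&\le C\norm{\varphi}_{X(\varrho+c_1(t'-t))},\label{eq:K1}\\
\norm{(K(t,t')-\beta)\varphi}_{X(\varrho)}&\le C_d\,t'\norm{\varphi}_{X(\varrho+c_1(t'-t)+d)}.\label{eq:K2}
\end{align}
The first bound follows from (a) and \eqref{eq:m}. For the second, the extra room $d$ makes $m(\tau n)-m(0)$ of order $|\tau|$, and by Cauchy's estimate also $\varphi(q-\tau\nu)-\varphi(q)$.

\begin{lem}\label{lem:local}
Let $\tau_0=(w-w_{t_0})/(2\,p\circ n)$ and
\begin{equation}\label{eq:S}
S(w,q)=\hat g(p)-\int\!\!\int_{\tau_0}^{\tau_0+\infty}m(\tau n)U(p-\tau n)\,d\tau\,d\nu .
\end{equation}
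Then $S$ is holomorphic near $(I,0)$, and $S(t):=S(w_t,\cdot\,)$ is bounded in $X(\mu+c_1t)$ for $0\le t\le t_0$. The equation
\begin{equation}\label{eq:loc}
\Big(\frac{A-I}\omega+t\Big)G(t)-\int_t^{t_0}K(t,t')G(t')\,dt'=\frac{S(t)}\omega
\end{equation}
has a unique solution $G(t)\in X(\mu+c_1t)$ which is locally bounded on $(0,t_0]$. For $|q|_\vartheta<c_1t$, the vector $G(t,q)$ is the value of $U$ at the point with coordinates $(w_t,q)$.
\end{lem}
\begin{proof}
By (a) and (b), the points $p-\tau_0n$ lie in a compact subset of $\cT\cap\{\eta_0>c|\eta'|\}$. Proposition \ref{prop:tube}, \eqref{eq:Ub} and \eqref{eq:m} then show that $S$ is holomorphic and bounded in $\cH_{(s_2-\kappa)/2}$, if $t_0$ is small. By Lemma \ref{lem:res}, the inverse of $(A-I)/\omega+t$ has norm at most $C/t$ on the spaces in question. With \eqref{eq:K1}, this shows that \eqref{eq:loc} is uniquely solvable by iteration on each interval $[t_1,t_0]$, $t_1>0$. The same holds with $\mu$ replaced by $0$.

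Now let $|q|_\vartheta<c_1t$. If $\re\tau\ge0$ and $-Ct_0\le\im\tau\le0$, then $p-\tau n\in\cT$, because the imaginary part of $p$ and the vector $n$ both lie in the convex cone $\eta_0>c|\eta'|$. So the path in \eqref{eq:volt} can be deformed to $[0,\tau_0]$ followed by a horizontal half-line. The substitution \eqref{eq:tau} shows that $U$ satisfies \eqref{eq:loc}, and uniqueness gives the last claim.
\end{proof}

We compare \eqref{eq:loc} with an equation in which $q$ is only a parameter:
\begin{equation}\label{eq:model}
\Big(\frac{A-I}\omega+t\Big)G(t)-\beta\int_t^{t_0}G(t')\,dt'=h(t),
\end{equation}
where
\[
h=\frac S\omega+\cE,\qquad\cE(t)=\int_t^{t_0}(K(t,t')-\beta)G(t')\,dt'.
\]
For $0<\mu'\le\mu$ we use the norms
\[
[G]_{\alpha,\mu'}=\int_0^{t_0}t^\alpha\norm{G(t)}_{X(\mu'+c_1t)}\,dt .
\]

\begin{prop}\label{prop:limit}
For $\mu'<\mu$ and $\alpha>\max\{0,\beta-1\}$ we have
\begin{equation}\label{eq:Eb}
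[\cE]_{\alpha-1,\mu'}\le C[S]_{\alpha,\mu}.
\end{equation}
Hence the integral
\begin{equation}\label{eq:v}
v=\beta\omega^{1+\beta}\int_0^{t_0}t^{\beta-1}h(t)\,dt
\end{equation}
converges in $X(\mu')$. As $t\downarrow0$ we have $(\omega t)^{1+\beta}G(t)\to Pv$ and $t^{1+\beta}(A-I)G(t)\to0$ in $X(\mu')$.
\end{prop}
\begin{proof}
On the range of $P$, equation \eqref{eq:model} is solved explicitly:
\begin{equation}\label{eq:PG}
t\,PG(t)=Ph(t)+\beta t^{-\beta}\int_t^{t_0}t'^{\,\beta-1}Ph(t')\,dt'.
\end{equation}
On the range of $1-P$, the operator $(A-I)/\omega+t$ has a bounded inverse, and Gronwall's inequality gives
\begin{equation}\label{eq:QG}
\norm{(1-P)G(t)}\le C\norm{h(t)}+C\int_t^{t_0}\norm{h(t')}\,dt'.
\end{equation}
Here and in the next display, the norm at time $t$ is that of $X(\mu'+c_1t)$. Together these imply
\begin{equation}\label{eq:pw}
t\norm{G(t)}\le C\norm{h(t)}+C\int_t^{t_0}\Big(\frac{t'}t\Big)^{\beta}\norm{h(t')}\,\frac{dt'}{t'}.
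\end{equation}
Multiplying by $t^{\alpha-1}$ and integrating, we find
\begin{equation}\label{eq:h1}
[G]_{\alpha,\mu'}\le C[h]_{\alpha-1,\mu'},\qquad\alpha>\beta.
\end{equation}
In the same way \eqref{eq:K2} gives
\begin{equation}\label{eq:h2}
[\cE]_{\alpha-1,\mu''}\le C[G]_{\alpha+1,\mu'},\qquad\alpha>0,\quad\mu''<\mu'.
\end{equation}

Gronwall's inequality, applied directly to \eqref{eq:loc} with \eqref{eq:K1}, gives \eqref{eq:pw} with $S$ in place of $h$ and a large constant in place of $\beta$. Hence
\[
[G]_{\alpha,\mu'}\le C[S]_{\alpha-1,\mu}
\]
for all large $\alpha$. By \eqref{eq:h1} and \eqref{eq:h2}, if this bound holds for $\alpha+1$ and $\alpha>\beta$, then it holds for $\alpha$ with any smaller $\mu'$. After finitely many steps it holds for every $\alpha>\beta$ and $\mu'<\mu$. Now \eqref{eq:h2} gives \eqref{eq:Eb}.

Since $[G]_{\beta+1,\mu'}<\infty$ for all $\mu'<\mu$, dominated convergence and \eqref{eq:K2} show that $t^\beta h(t)\to0$. The first limit follows from \eqref{eq:PG} and \eqref{eq:QG}, and the second then follows from \eqref{eq:model}.
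\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}(ii)]
By Lemma \ref{lem:local} and \eqref{eq:rest}, the difference $F_\be(\sqrt{w_t})-G(t,0)$ is bounded in $H^1$. Proposition \ref{prop:limit} gives convergence of $(\omega t)^{1+\beta}G(t,0)$ in the graph norm of $A$. So the limit \eqref{eq:amp} exists in $H^1$, and
\begin{equation}\label{eq:aPv}
a_I(\be)=Pv(0).
\end{equation}
It lies in $\cM$ by part (i).
\end{proof}

\subsection{Vanishing amplitudes}

\begin{lem}\label{lem:remov}
If $Pv(q)=0$ for all $q$ near $0$, then $G(t,q)$ is the restriction to $w=w_t$ of a function holomorphic near $(w,q)=(I,0)$.
\end{lem}
\begin{proof}
The bounds below are for $t\downarrow0$ and hold in a space $X(\varrho)$, where $\varrho>0$ is decreased finitely many times. By assumption, \eqref{eq:PG} becomes
\begin{equation}\label{eq:PG0}
t\,PG(t)=Ph(t)-\beta t^{-\beta}\int_0^tt'^{\,\beta-1}Ph(t')\,dt'.
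\end{equation}
We know that $G=O(t^{-1-\beta})$. If $G=O(t^{-\alpha})$ with $3/2<\alpha\le1+\beta$, then $h=O(t^{3/2-\alpha})$ by \eqref{eq:K2}, and so $G=O(t^{1/2-\alpha})$ by \eqref{eq:PG0} and \eqref{eq:QG}. Repeating this, we reach $G=O(t^{-3/2})$. As in \eqref{eq:K2} we have $K(t,t')-K(0,t')=O(t)$, and therefore $h(t)=h(0)+O(t^{1/2})$. The constant $h(0)$ cancels in \eqref{eq:PG0}. Thus $G=O(t^{-1/2})$, which is integrable.

For a function $Y$ of $(w,q)$ put
\[
\cL Y(w,q)=(A-w)Y(w,q)+\int_I^w\!\!\int\frac{m(\tau n)}{2\,p\circ n}\,Y(w',q-\tau\nu)\,d\nu\,dw',\qquad\tau=\frac{w-w'}{2\,p\circ n}.
\]
Equation \eqref{eq:loc}, multiplied by $\omega$, has this form with the lower limit $w_{t_0}$ in place of $I$. The integral from $w_{t_0}$ to $I$ converges and is holomorphic in $(w,q)$. So $\cL G=S_1$ on the ray $w=w_t$, where $S_1$ is holomorphic near $(I,0)$. Letting $t\downarrow0$ shows that $PS_1(I,\cdot\,)=0$.

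Write $\delta=I-w$, and let $C_1$ be such that $|\tau|\le C_1|w-w'|$. On the set $|q|+C_1|\delta|<\varrho$ use the norm $\sup|\delta|^{-j}\norm{Y}_{\varrho-C_1|\delta|}$. In this norm, the integral operator in $\cL$ followed by $(A-w)^{-1}$ is bounded by $C/(j+1)$, with $C$ independent of $j$ and of small $\varrho$. Fix $j=J$ so that it is a contraction. This applies both to holomorphic functions and to functions on the ray.

Next, for holomorphic $\varphi(q)$,
\[
\cL(\delta^j\varphi)=\delta^j(A-I)\varphi+\delta^{j+1}\Big(1+\frac\beta{j+1}\Big)\varphi+O(\delta^{j+2}).
\]
Hence $\cL(\sum\delta^j\varphi_j)=S_1$ can be solved to any finite order. The equation of order $j$ determines $(1-P)\varphi_j$ and $P\varphi_{j-1}$, and the one of order $0$ is solvable because $PS_1(I,\cdot\,)=0$. Once the error is $O(\delta^{J+1})$, the contraction removes it. We obtain a holomorphic solution $Y$ of $\cL Y=S_1$ near $(I,0)$.

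Finally, $D=G-Y$ satisfies $\cL D=0$ on the ray. If $D=O(t^\alpha)$ with $\alpha>-1$, this equation gives
\[
(1-P)D=O(t^{\alpha+1}),\qquad t\,PD+\beta\int_0^tPD=O(t^{\alpha+2}),
\]
and so $D=O(t^{\alpha+1})$. Starting from $\alpha=-1/2$ we reach $D=O(t^J)$. By the contraction property, $D=0$ for small $t$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}(iii)]
Let $I=I_1$. If $e^{s|x|}\psi\in L^2$ for some $s>\kappa$, then each $F_\be$ is holomorphic at $\kappa$ and the amplitudes vanish.

Conversely, suppose that they all vanish, and fix $\be$. By Lemma \ref{lem:agmon}, the integral defining $U$ converges whenever $|\re k(p)|<\kappa$. This includes the points $k(p)=\sqrt{w_t}\,\tilde\be$, where $\tilde\be=(\tilde e_0,\tilde e')$ is a real unit vector, and there $q=-i\sqrt{w_t}\,\tilde e'$. For fixed $t$, both $U$ and $G(t,q)$ are real analytic in $\tilde\be$, and they agree near $\be$. So they agree on a spherical cap independent of $t$. It follows that $Pv(-i\kappa\tilde e')=a_I(\tilde\be)=0$ on this cap, and hence $Pv=0$. By Lemma \ref{lem:remov} and the identity theorem, $U$ extends holomorphically to a neighbourhood of a closed ball $\mathcal N$ centred at $p=(\kappa,0)$.

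Now let $q$ be real and $s_1\le\xi_0\le\kappa+d$, with $d>0$ small, and fix $s_2'\in(\kappa+d,s_2)$. Outside $\mathcal N$ we have $\re p^2\le I_1-C^{-1}(1+|p|^2)$, so that $(A-p^2)^{-1}=O((1+|p|^2)^{-1})$ on $\cH_{s_2'-\xi_0}$. Inside $\mathcal N$, which we shrink together with $s_2'-\kappa$ and $d$ if necessary, $U$ is bounded and Lipschitz in that norm. For $\eta_0\ne0$ the function
\[
y(s)=\sup_{q\in\R^2}\norm{U(s+i\eta_0,q)}_{s_2'-s}
\]
is bounded by Proposition \ref{prop:tube}. By \eqref{eq:volt} it satisfies $y(s)\le C+C\int_{s_1}^sy$, with $C$ independent of $\eta_0$. So $y$ is bounded uniformly in $\eta_0$, and then \eqref{eq:volt} gives $\norm{U(p)}\le C(1+|p|^2)^{-1}$. The same argument, applied to $U(s+i\eta_0,q)-U(s-i\eta_0,q)$, shows that this difference is $O(|\eta_0|)$.

By Morera's theorem, $U(\zeta,q)$ is therefore holomorphic in $\zeta$ for $\re\zeta<\kappa+d$. The Paley--Wiener theorem and \eqref{eq:rest} give $e^{s\,\be\cdot x}\psi\in L^2$ for some $s>\kappa$. Thus $\psi$ decays at a rate larger than $\kappa$ in an open cone around $\be$. Finitely many of these cones cover all directions.
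\end{proof}

\section{Perturbations}\label{sec:pert}

Fix a coupling constant $\lambda_0\ge0$, together with $\Psi$, $I$, $\be$ and the constants of Section \ref{sec:cont}. For an operator $B$ on $L^2(\R^3)$ with kernel in $C_c^\infty$, put
\[
\norm{B}_*=\big\|e^{s_3|x|}Be^{s_3|x|}\big\|,\qquad s_3=\max\{s_1+2\epsilon,\ s_2-s_1/2\}.
\]
Let $\tilde H_n=H_n(\lambda)+\sum_jB_j$, where $B_j$ acts on the $j$-th electron. We allow complex $\lambda$ with $\re\lambda\ge0$, and $B$ need not be self-adjoint. Let $\tilde H_N\tilde\Psi=\tilde E\tilde\Psi$ with $\|\tilde\Psi\|\le2$, and let $\tilde I$ be an eigenvalue of $\tilde A=\tilde H_{N-1}-\tilde E$, with eigenprojection $\tilde P$. We call these data a \textit{perturbation}, of size
\[
|\lambda-\lambda_0|+\norm B_*+|\tilde E-E|+|\tilde I-I|.
\]
We consider families of perturbations with the following property.
\begin{enumerate}[label=(C)]
\item The eigenvalues of $\tilde A$ near $I$ are semisimple, their eigenprojections are uniformly bounded, and they have the form $\tilde I+\Delta_j$ with $\im\Delta_j\le0$.
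\end{enumerate}
This always holds for self-adjoint perturbations. It keeps the eigenvalues away from the ray $\tilde I-\omega t$, which points into the upper half-plane.

\begin{lem}\label{lem:pert}
For sufficiently small perturbations satisfying (C), the formulae \eqref{eq:fix}, \eqref{eq:S}, \eqref{eq:loc} and \eqref{eq:v} define a vector $\tilde v(0)$, and the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item The source in \eqref{eq:u} is $g_0-\theta B_1\tilde\psi$, where $g_0$ satisfies \eqref{eq:gb} uniformly. The constants in \eqref{eq:Eb}, and those in \eqref{eq:causal} on the domains $\cD$ needed for \eqref{eq:S}, are uniform.
\item If the perturbation is self-adjoint, then $\tilde P\tilde v(0)$ is the amplitude \eqref{eq:amp} of $\tilde\Psi$ at $\tilde I$, and it lies in the space $\cM$ of $\tilde\Psi$.
\item Suppose that $B$ is a multiple of a fixed operator. If the data depend continuously, or holomorphically, on a complex parameter, then so does $\tilde v(0)$.
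\end{enumerate}
\end{lem}
\begin{proof}
Suppose that a real function $\phi$ has Lipschitz constant at most $s_3$ in the variable $x_j$. Subtracting its value at $x_j=0$, which commutes with $B_j$, shows that
\begin{equation}\label{eq:Bw}
\|e^\phi B_je^{-\phi}\|\le\norm B_*.
\end{equation}
This applies to the weight in the proof of Lemma \ref{lem:agmon}. That proof uses only the real part of the quadratic form, and its inequalities are strict. So it gives a uniform bound for $\tilde\Psi$, even with a slightly larger $\epsilon$. In particular \eqref{eq:ub} and \eqref{eq:rest} are uniform. In case (iii) it also follows that $\tilde\Psi$ is continuous, or holomorphic, in the weighted space of Lemma \ref{lem:agmon}.

The source in \eqref{eq:u} is $g_0-\theta B_1\tilde\psi$, with
\[
g_0=[-\Delta,\theta]\tilde\psi+\sum_{j\ge2}\big((1-\theta)B_j\tilde u-\theta B_j(\tilde\psi-\tilde u)\big).
\]
On the support of $1-\theta$ we have $\Lambda_s\le\Lambda_{\min\{s,s_1\}}+C$, and on the support of $\theta$ we have $\Lambda_s\le2\epsilon|x|+s_2z$. So \eqref{eq:gb} for $g_0$ follows from \eqref{eq:ub}, \eqref{eq:Bw} and \eqref{eq:rest}. The term $\theta B_1\tilde\psi$ has compact support, so it satisfies \eqref{eq:gb} with a constant depending on $B$.

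The points at which \eqref{eq:S} needs the continuation of $U$ are covered by finitely many domains $\cD$, independent of the perturbation. On these, $b(p)\le s_3$, and $(A-p^2)^{-1}$ maps $\cH_{b(p)}$ uniformly boundedly into $e^{-b(p)\ell}H^2$. The difference $\tilde A-A$ is small between these spaces, by Hardy's inequality and \eqref{eq:Bw}. Hence $(\tilde A-p^2)^{-1}$ is given by a Neumann series, and \eqref{eq:fix} is solved as before, with uniform constants.

The same series converges on a small circle around $I$. So the Riesz projection of $\tilde A$ for this circle is close to $P$, both in $\cH_0$ and in the spaces $\cH_b$ of Subsection \ref{ss:local}. On its range, which is finite-dimensional, these norms are therefore uniformly equivalent, and the eigenprojections in (C) are uniformly bounded on $\cH_b$. On the complementary range the resolvent is uniformly bounded inside the circle, so \eqref{eq:QG} holds there. On the eigenspace of $\tilde I+\Delta_j$, the solution of \eqref{eq:model} is given by \eqref{eq:PG} with the powers of $t$ and $t'$ replaced by those of $t+\Delta_j/\omega$ and $t'+\Delta_j/\omega$. By (C), the argument of $\Delta_j/\omega$ lies in $[-3\pi/4,\pi/4]$, so $|t+\Delta_j/\omega|$ is comparable to $t+|\Delta_j|$. Thus the inverse of $(\tilde A-\tilde I)/\omega+t$ is $O(1/t)$, and \eqref{eq:pw} holds uniformly with the exponent $\re\tilde\beta$. The proof of \eqref{eq:Eb} is then unchanged. This gives (i).

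For a self-adjoint perturbation, the proof of Lemma \ref{lem:res} applies to $\tilde A$ for $b\le s_3$, by \eqref{eq:Bw}, with $\Sigma$ decreased by a small amount. The spectrum of $\tilde A$ is real and lies above $3I_1/4$. So Proposition \ref{prop:tube} and the last claim of Lemma \ref{lem:local} hold as stated, and (ii) follows as \eqref{eq:aPv} did.

In case (iii), each term of the iteration series for \eqref{eq:fix} and \eqref{eq:loc} is continuous, or holomorphic, in the parameter. Hence so is $\tilde h(t,0)$, with uniform bounds for $t\ge t_1>0$. By \eqref{eq:Eb} with $\alpha$ slightly below $\beta$, the part of \eqref{eq:v} over $(0,t_1)$ tends to zero with $t_1$, locally uniformly in the parameter. This proves (iii).
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:all}}\label{sec:main}

\subsection{Principal ionization energies}
We need the following special case of the lower bounds in \cite{FHHH}. Let $V$ be as in \eqref{eq:H}, let $I>0$, and let $d$ be an $L^2$-solution of $(-\Delta+V+I)d=0$ outside a ball. If $e^{s|x|}d\in L^2$ for some $s>\sqrt I$, then $d$ has compact support. For an eigenfunction on $\R^3$ this means $d=0$, since $d$ is real analytic away from the nuclei.

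\begin{proof}[Proof of Theorem \ref{thm:main}]
At $\lambda=0$, choose the spin so that $d(x)=\langle\Phi(0),\psi(x)\rangle$ is not zero. By \eqref{eq:psi} we have $(-\Delta+V)d=-I(0)d$. By the result just quoted and Theorem \ref{thm:cont}(iii) with $N=1$, the amplitude of $d$ is non-zero in some direction $\be$. For this direction put
\[
\mathsf a(\lambda)=\langle\Phi(\lambda),a_{I(\lambda)}(\be)\rangle,\qquad0\le\lambda\le\lambda_1,
\]
where the amplitude is that of $\Psi(\lambda)$. At $\lambda=0$ we have $Q=Z$, so $\mathsf a(0)$ is the amplitude of $d$ and is not zero. By Theorem \ref{thm:cont}(ii), $I(\lambda)$ is exact whenever $\mathsf a(\lambda)\ne0$.

Near any $\lambda_0\in[0,\lambda_1]$ we apply Lemma \ref{lem:pert} with $B=0$. It gives
\begin{equation}\label{eq:al}
\mathsf a(\lambda)=\langle\Phi(\bar\lambda),\tilde v(0)\rangle
\end{equation}
for real $\lambda$, and shows that $\mathsf a$ is continuous. In particular $\mathsf a(\lambda)\ne0$ for small $\lambda$.

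There are finitely many crossings in $(0,\lambda_1]$, because the eigenvalue is discrete and the branches are analytic. If $\lambda_0>0$ is not a crossing, the eigenvalue does not split. Then (C) holds in a complex disc around $\lambda_0$, and \eqref{eq:al} shows that $\mathsf a$ is analytic at $\lambda_0$.

Now let $\lambda_0$ be a simple crossing, and let $I(\lambda)+\Delta(\lambda)$ be the other branch. The eigenprojections of both branches are holomorphic near $\lambda_0$ and there are no nilpotent parts, since the family is self-adjoint for real $\lambda$. The function $\Delta$ is real on the real axis and $\Delta'(\lambda_0)\ne0$. Hence $\im\Delta\le0$ on one of the two closed half-discs of small radius centred at $\lambda_0$, and (C) holds there. The right-hand side of \eqref{eq:al} is continuous on this half-disc and holomorphic in its interior. By the reflection principle, if $\mathsf a$ vanishes identically on one side of $\lambda_0$, it does so on the other side too.

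Starting from $\lambda=0$, we conclude that $\mathsf a$ is analytic and not identically zero between consecutive crossings. Its zeros can accumulate only at crossings, and the theorem follows.
\end{proof}

\subsection{Arbitrary ionization energies}
Part (i) of Theorem \ref{thm:all} follows from parts (iii) and (ii) of Theorem \ref{thm:cont}, applied to both values of the spin. For part (ii) we move an electron, with an exponentially small coefficient, to a distant sphere.

\begin{proof}[Proof of Theorem \ref{thm:all}(ii)]
Choose the spin and a real $\varphi\in C_c^\infty(\R^3)$ so that $\Xi=\int\varphi\psi\,dx$ satisfies $P\Xi\ne0$. Take $L$ so large that $\varphi$ is supported in $|x|<L$, and $s_2$ so close to $\kappa=\sqrt I$ that $s_3<\kappa$. Fix any $\be$ and a non-zero function $0\le\chi\in C_c^\infty(0,1)$. For large $R$ define
\[
\varphi_R(x)=\frac{\chi(|x|-R)}{|x|},\qquad B=\delta_R\big(|\varphi_R\rangle\langle\varphi|+|\varphi\rangle\langle\varphi_R|\big),\qquad\delta_R=e^{-(\kappa-c_2)R},
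\]
where $0<c_2<\kappa-s_3$ will be chosen small. Then $\norm B_*$ is exponentially small in $R$. As $B$ does not act on spin, neither $E$ nor $E+I$ splits. We let $\tilde\Psi$ be the image of $\Psi$ under the perturbed eigenprojection.

Since $\theta\varphi=0$, the additional source in Lemma \ref{lem:pert}(i) is
\[
g_1=-\delta_R\,\theta\,\varphi_R\,\tilde\Xi,\qquad\tilde\Xi=\int\varphi\tilde\psi\,dx .
\]
Here $\tilde\Xi\to\Xi$ as $R\to\infty$, and $\|\tilde\Xi\|_{s_1}\le C$. We compute the contribution of $g_1$ to \eqref{eq:S}.

On the support of $g_1$ we have $\ell\le R$. Therefore
\[
\norm{\hat g_1(p)}_{s_2-\xi_0}\le C\delta_RR\,\exp\Big(R\big(\sqrt{\xi_0^2+|\eta'|^2}+(s_2-s_1-\xi_0)_+\big)\Big).
\]
The integral in \eqref{eq:S} involves only points with $\xi_0<\kappa-t_0/(3\kappa)$ and $|\eta'|\le Ct_0$. For such points with $\xi_0\ge s_1/2$, the coefficient of $R$ in the exponent is at most a constant smaller than $\kappa$, if $t_0$ is small. So for small $c_2$ the right-hand side is bounded there. By \eqref{eq:causal}, the integral in \eqref{eq:S} is $O(1)$ as $R\to\infty$.

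In the term $\hat g_1(p)$ of \eqref{eq:S} we have $\xi_0=\kappa+O(t_0)$ and $\eta'=O(t_0)$, and the weights satisfy $b\le s_1/2$. On the support of $1-\theta$ we have $\ell\ge z-2$, so $\|(1-\theta)\tilde\Xi\|_b\le Ce^{-s_1z_+/2}$. Replacing $\theta$ by $1$ thus causes an error of order $\delta_RRe^{(\kappa-s_1/2+Ct_0)R}$, which is again $O(1)$. The transform of the radial function $\varphi_R$ depends only on $w=p^2$:
\[
\hat\varphi_R(w)=4\pi\int\chi(r-R)\,\frac{\sinh(r\sqrt w)}{\sqrt w}\,dr .
\]
With $\tilde w_t=\tilde I-\omega t$ we have shown that
\[
S(t)=-\delta_R\,\hat\varphi_R(\tilde w_t)\,\tilde\Xi+O(1)\qquad\text{in }X(\mu+c_1t).
\]

Now $\sqrt{\tilde w_t}=\tilde\kappa-\omega t/(2\tilde\kappa)+O(t^2)$, and $\tilde\kappa-\kappa$ and $\tilde\beta-\beta$ are exponentially small in $R$. Rescaling $t$ by $1/R$ gives
\begin{gather*}
\int_0^{t_0}t^{\tilde\beta-1}\hat\varphi_R(\tilde w_t)\,dt=e^{\kappa R}R^{-\beta}\big(c_3+o(1)\big),\qquad
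\int_0^{t_0}t^{\tilde\beta}|\hat\varphi_R(\tilde w_t)|\,dt\le Ce^{\kappa R}R^{-\beta-1},\\
c_3=\frac{2\pi}\kappa\,\Gamma(\beta)\Big(\frac{2\kappa}\omega\Big)^\beta\int\chi(r)e^{\kappa r}\,dr\ne0 .
\end{gather*}
We insert $h=S/\omega+\cE$ in \eqref{eq:v} and bound $\cE$ by \eqref{eq:Eb} with $\alpha=\tilde\beta$. The result is
\[
\tilde P\tilde v(0)=-\beta\omega^\beta c_3\,e^{c_2R}R^{-\beta}\big(P\Xi+o(1)\big),
\]
which is not zero for large $R$.

Fix such an $R$, and replace $B$ by $\sigma B$ with complex $|\sigma|<2$. The eigenvalues still do not split, so (C) holds. By Lemma \ref{lem:pert}(iii), $\tilde P\tilde v(0)$ is holomorphic in $\sigma$. It is non-zero at $\sigma=1$, so it has finitely many zeros in $[-1,1]$. At all other points of this interval, $\tilde I$ is exact by Lemma \ref{lem:pert}(ii).
\end{proof}

\appendix

\section{Exponential bounds}\label{app}

The first proof is Agmon's method \cite{Ag}; bounds involving successive ionization energies appear in \cite{AHHM}. The second is the argument of Combes and Thomas \cite{CT}.

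\begin{proof}[Proof of Lemma \ref{lem:agmon}]
For large $T$ and $j\ge1$ let
\[
\phi=\min\{j,\ (s_1+2\epsilon)r_1+(s_2-s_1)(r_2-T)_+\}.
\]
This function is bounded, Lipschitz and permutation invariant. Almost everywhere we have $|\nabla\phi|\le s_2+2\epsilon$, and $|\nabla\phi|\le s_1+2\epsilon$ where $r_2\le T$.

Take smooth functions on $\R^3$ with $\chi_0^2+\chi_1^2=1$, supported in $|x|\le1$ and $|x|\ge1/2$ respectively. For $O\subset\{1,\dots,N\}$ put $J_O=\prod_{i\in O}\chi_1(x_i/T)\prod_{i\notin O}\chi_0(x_i/T)$. The function $\Theta=e^\phi\Psi$ satisfies $\langle\Theta,(H_N-E-|\nabla\phi|^2)\Theta\rangle=0$ in the form sense, and $J_O\Theta$ is antisymmetric in the electrons outside $O$. We apply the IMS localisation formula and drop the kinetic energy and the repulsion of the electrons in $O$. This gives
\[
0\ge\sum_O\big\langle J_O\Theta,\big(E_{N-|O|}-E-|\nabla\phi|^2-C/T\big)J_O\Theta\big\rangle .
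\]
If $|O|=1$, then $r_2\le T$ on the support of $J_O$, and the bracket is at least $I_1-(s_1+2\epsilon)^2-C/T$. If $|O|\ge2$, it is at least $\Sigma-(s_2+2\epsilon)^2-C/T$. Fix $T$ so that both numbers are positive. On the support of $J_\emptyset$ the function $\phi$ is bounded independently of $j$. Hence $\norm\Theta\le C$, and the form identity then gives $\norm\Theta_{H^1}\le C$. Now let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:res}]
The operator
\[
A_b=e^{b\ell}Ae^{-b\ell}=A+b(\nabla\ell\cdot\nabla+\nabla\cdot\nabla\ell)-b^2|\nabla\ell|^2
\]
is $m$-sectorial on the domain of $A$, and $\re A_b\ge A-b^2$. This gives the bound for $\re w+b^2<0$. In general, choose $\Sigma'$ with $\re w+b^2<\Sigma'<\Sigma$. Then $(\Sigma'-A)_+$ has finite rank and $A_b+(\Sigma'-A)_+-w$ is invertible. So $A_b-w$ is Fredholm of index zero. If $A_b\Phi=w\Phi$, then $(A-w)e^{-b\ell}\Phi=0$. Hence $A_b-w$ is invertible for $w\notin\spec A$, and its inverse is norm continuous in $(b,w)$. The corresponding operator on $\cH_b$ is the restriction of $(A-w)^{-1}$. Its Laurent coefficients at $I$ are therefore the restrictions of those on $\cH_0$, which gives the last claim.
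\end{proof}

\end{document}
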